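\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The ``spread'' of $F$: a short proof]{The ``spread'' of Thompson's group $F$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{co-generator} of an element $f$ of a group $G$ is an element $g$ with $\la f,g\ra=G$. In 2024, Golan Polak determined when finitely many elements of Thompson's group $F$ have a common co-generator in a prescribed conjugacy class: the only obstructions come from the abelianization and from fixed points. The original proof has three cases, each with its own construction, and rests on the solution of the generation problem in $F$. We give a short proof which uses one construction and only textbook facts about $F$.
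\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an element of a group $G$. An element $g$ with $\la f,g\ra=G$ is called a \emph{co-generator} of $f$, and $G$ is \emph{$\frac32$-generated} when each of its non-trivial elements has one. The \emph{spread} of $G$, which goes back to Brenner and Wiegold \cite{BW}, measures how many non-trivial elements are guaranteed to share a co-generator. Finite simple groups are $\frac32$-generated by a theorem of Guralnick and Kantor \cite{GK}, and in 2021 Burness, Guralnick and Harper \cite{BGH} showed that a finite group whose proper quotients are all cyclic has spread at least $2$. Infinite $\frac32$-generated groups include Thompson's groups $V$ \cite{DH} and $T$ \cite{BHS}, and all finitely generated simple vigorous groups \cite{BDHH}.

Our subject is Thompson's group $F$, acting on $[0,1]$ (see Section~\ref{sec:pre}). Here co-generators are constrained by the abelianization map
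\[
\pi\colon F\to\Z^2,\qquad \pi(f)=(\log_2f'(0^+),\log_2f'(1^-)).
\]
Golan Polak \cite{G-32} proved that $f\in F$ has a co-generator as soon as $\pi(f)$ has one. When several elements are to share a co-generator from a given conjugacy class, there is a second obstruction, observed in \cite[Lemma 2]{G-spread}.

\begin{lemma}\label{lem:obstruction}
Let $S\subseteq F$ and $g\in F$. Suppose that $g$ has a fixed point in $(0,1)$ and that the fixed point sets of the elements of $S$ cover $(0,1)$. Then no conjugate of $g$ is a common co-generator of the elements of $S$.
\end{lemma}

\begin{proof}
A conjugate $h$ of $g$ also fixes a point of $(0,1)$, and some $f\in S$ fixes the same point. As $F$ fixes no point of $(0,1)$, we get $\la f,h\ra\neq F$.
\end{proof}

The main theorem of \cite{G-spread} says that nothing else can go wrong.

\begin{theorem}[{Golan Polak \cite[Theorem 3]{G-spread}}]\label{thm:main}
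Let $g\in F$ and let $S\subseteq F$ be a finite set with $\la\pi(f),\pi(g)\ra=\Z^2$ for all $f\in S$. Then $g$ has a conjugate $h$ in $F$ with $\la f,h\ra=F$ for all $f\in S$ if and only if one or both of the following hold.
\begin{enumerate}
\item[(1)] The element $g$ has no fixed point in $(0,1)$.
\item[(2)] Some $\beta\in(0,1)$ is moved by every element of $S$.
\end{enumerate}
\end{theorem}

From this it is deduced in \cite{G-spread} that the semi-spread and the uniform semi-spread of $F$, two variants of the spread which take the abelianization into account, are $2$ and $1$, respectively.

The proof in \cite{G-spread}, which is the only earlier proof we know of, treats three cases by separate constructions with binary trees. Each case ends with an appeal to \cite[Theorem 1.3]{G-max}: a subgroup $H$ with $\pi(H)=\Z^2$ equals $F$ if every element of $[F,F]$ agrees piecewise with elements of $H$. That theorem, like its recent strengthening in \cite{G-core}, depends in turn on the solution of the generation problem in \cite{G-gen}.

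We prove Theorem~\ref{thm:main} without these results, and without trees or closures of subgroups. Only the standard facts (F1)--(F3) below are quoted. The idea is to keep $g$ fixed and conjugate $S$. Take an interval $J$ made of two consecutive fundamental domains of $g$. A single explicit conjugator $\sigma$ makes each of two generators of the copy of $F$ on $J$ agree there with a word $g^{m}f^\sigma g^{-n}$, for all $f\in S$ at once (Proposition~\ref{prop:construction}). Provided that $f^\sigma$ and $g$ share no fixed point in $(0,1)$, it does not matter what these words do outside $J$ (Proposition~\ref{prop:criterion}).

Several ingredients have precedents. From \cite{G-spread} we keep the idea of lining up, along an orbit of $g$, disjoint intervals which are paired by the elements of $S$, and that of putting the fixed points of $g$ where $S$ has none. Bleak, Harper and Skipper \cite[Proposition 3.1]{BHS} used conjugation to plant generators of a local copy of $F$ in a $2$-generated subgroup of $T$. Steps 1 and 2 in the proof of Proposition~\ref{prop:criterion} are a direct form of the known fact that a minimal group of homeomorphisms of the line with a non-trivial compactly supported element is proximal (see \cite[Section 4]{BMRT}, and compare \cite[Lemma 7.9]{G-gen}). Step 3 is a standard normal subgroup argument, of the kind used in \cite[Section 3]{LBMB}.

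\section{Preliminaries}\label{sec:pre}

\subsection{$F$ as a group of homeomorphisms}

Maps act on the right: $tf$ is the image of $t$ under $f$, and $f^\sigma=\sigma^{-1}f\sigma$. A \emph{segment} is an interval $[a,b]\subseteq[0,1]$ whose endpoints $a<b$ are dyadic, that is, lie in $\Z[\frac12]$. We write $J^\circ$ for the open interval with the same endpoints as $J$, and $I<J$ if $\max I<\min J$.

As in \cite{BHS}, an increasing homeomorphism between segments is \emph{Thompson-like} if it is piecewise linear, with finitely many breakpoints, all dyadic, and with slopes in $2^{\Z}$. These maps are closed under composition, inversion, restriction to segments and gluing at endpoints. The group $F$ consists of the Thompson-like maps of $[0,1]$ onto itself. We use the following facts \cite[Corollary 2.6, Theorems 4.1 and 4.3]{CFP}.
\begin{enumerate}
\item[(F1)] $F$ is non-abelian and is generated by two elements.
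\item[(F2)] The homomorphism $\pi$ is onto and its kernel is $[F,F]$. Thus $[F,F]$ consists of the elements which are the identity near $0$ and near $1$.
\item[(F3)] Every non-trivial normal subgroup of $F$ contains $[F,F]$.
\end{enumerate}
Note also that a subgroup of $F$ fixes the infimum of each of its orbits, since it acts by increasing homeomorphisms.

\subsection{Choosing elements of $F$}

The next lemma is well known.

\begin{lemma}\label{lem:extend}
There is a Thompson-like map between any two segments. Moreover, let $I_1<\dots<I_n$ and $J_1<\dots<J_n$ be segments in an open interval $U\subseteq(0,1)$. Then any Thompson-like maps $I_m\to J_m$, $1\leq m\leq n$, have a common extension to an element of $F$ which is the identity outside $U$.
\end{lemma}

\begin{proof}
Cut the two segments into pieces whose lengths are powers of $2$, halve pieces until both have equally many, and match the pieces linearly in order. For the second claim, take a segment $L\subset U$ whose interior contains all the $I_m$ and $J_m$. Each of the two families leaves $n+1$ gaps in $L$. Match the gaps by Thompson-like maps, and use the identity outside $L$.
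\end{proof}

For a segment $J$, let $F_J$ be the group of elements of $F$ which are the identity outside $J$. A Thompson-like map $J\to[0,1]$ conjugates $F_J$ to $F$. Hence (F1) and (F3) hold for $F_J$, and $[F_J,F_J]$ consists of the elements of $F$ which are the identity outside some closed subinterval of $J^\circ$.

\section{Subgroups $H$ of $F$ which contain $[F,F]$}

\begin{proposition}\label{prop:criterion}
Let $H\leq F$ and let $J$ be a segment. Suppose that
\begin{enumerate}
\item[(a)] every element of $F_J$ agrees on $J$ with an element of $H$, and
\item[(b)] every $H$-orbit in $(0,1)$ meets $J^\circ$.
\end{enumerate}
Then $[F,F]\leq H$.
\end{proposition}

\begin{proof}
Since $F_J$ is non-abelian, so is $H$, by (a). Hence there is a non-trivial element $k\in H\cap[F,F]$.

\smallskip
\emph{Step 1. If $0<x<z<1$, then some element of $H$ fixes $x$ and moves $z$.}

We may replace the pair $x,z$ by its image under an element of $H$, so by (b) we may assume that $z\in J^\circ$. Choose a segment $[a',b']\subset J^\circ$ with $x<a'<z<b'$.

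Let $a$ be maximal such that $k$ is the identity on $[0,a]$. By (F2), $0<a<1$. By (b), after conjugating $k$ in $H$ we may assume that $a\in J^\circ$. As $a$ is a breakpoint of $k$, there is a segment $[a,b]\subset J^\circ$ such that $k$ moves every point of $(a,b)$. By Lemma~\ref{lem:extend}, some element of $F_J$ maps $[a,b]$ onto $[a',b']$, and by (a) so does some $h\in H$. Then $k^h$ is the identity on $[0,a']$ and moves every point of $(a',b')$. So it fixes $x$ and moves $z$.

\smallskip
\emph{Step 2. Every interval $[x,y]\subset(0,1)$ is mapped into $J^\circ$ by some element of $H$.}

By (b) we may assume that $x\in J^\circ$. Let $K$ be the stabilizer of $x$ in $H$ and let $z$ be the infimum of the orbit $yK$. Then $x\leq z\leq y$ and $K$ fixes $z$, so $z=x$ by Step 1. Hence $[x,y]h=[x,yh]\subset J^\circ$ for some $h\in K$.

\smallskip
\emph{Step 3. Conclusion.}

By (F2) and Step 2, every element of $[F,F]$ can be conjugated into $[F_J,F_J]$ by an element of $H$. So it suffices to show that $[F_J,F_J]\leq H$. Conjugating $k$ in this way, we see that $N=H\cap F_J$ is non-trivial. Let $u\in N$ and $\phi\in F_J$, and let $h\in H$ agree with $\phi$ on $J$. Since $u$ is the identity outside $J$, we have $u^\phi=u^h\in N$. Thus $N$ is normal in $F_J$, and it contains $[F_J,F_J]$ by (F3).
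\end{proof}

\section{Preliminary lemmas}

Say that $g$ \emph{avoids} a set $S\subseteq F$ if each fixed point of $g$ in $(0,1)$ is moved by every element of $S$. The first lemma is the only place where Conditions (1) and (2) are used.

\begin{lemma}\label{lem:avoid}
Let $S$ and $g$ be as in Theorem~\ref{thm:main}, with $g'(0^+)\neq1$. If Condition (1) or (2) holds, then some conjugate of $g$ avoids $S$.
\end{lemma}

\begin{proof}
Under (1), $g$ itself avoids $S$, so assume (2). Let $X$ be the set of fixed points of $g$ in $(0,1)$; it is bounded away from $0$. Let $W$ be the open set of points moved by all elements of $S$. The conjugate $g^\rho$ avoids $S$ when $X\rho\subseteq W$.

If $g'(1^-)\neq1$, then $X$ lies in a segment inside $(0,1)$. Since $W\neq\emptyset$, Lemma~\ref{lem:extend} gives $\rho\in F$ mapping this segment into $W$. If $g'(1^-)=1$, then $f'(1^-)\neq1$ for all $f\in S$, because $\la\pi(f),\pi(g)\ra=\Z^2$. So $W$ contains an interval $(w,1)$, and any $\rho\in F$ which sends a positive lower bound of $X$ into $(w,1)$ will do.
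\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $0<\alpha\leq1$ and let $f_1,\dots,f_\ell\in F$, with repetitions allowed. Suppose that each $f_j$ moves some point of $(0,\alpha]$ to the left. Then there are segments $A_1,\dots,A_\ell$ such that the $2\ell$ segments $A_j$, $A_jf_j$ are pairwise disjoint and lie in $(0,\alpha)$.
\end{lemma}

\begin{proof}
By continuity, there are infinitely many $t_j\in(0,\alpha)$ with $t_jf_j<t_j$. Choose such points one at a time so that the $2\ell$ points $t_j$, $t_jf_j$ are distinct; each choice has to miss only finitely many values. Let $A_j$ be a small enough segment around $t_j$.
\end{proof}

\section{Proof of the main result}

The following proposition contains the construction. It makes no assumption on $\pi(S)$.

\begin{proposition}\label{prop:construction}
Let $S$ be a finite set of non-trivial elements of $F$. Suppose that $g\in F$ avoids $S$ and that $g'(0^+)>1$. Then there is $\sigma\in F$ such that $[F,F]\leq\la f^\sigma,g\ra$ for all $f\in S$.
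\end{proposition}

\begin{proof}
Let $\alpha\leq1$ be the least positive fixed point of $g$, and fix a dyadic $p\in(0,\alpha)$. The points $pg^m$, $m\in\Z$, increase with $m$, and tend to $0$ as $m\to-\infty$ and to $\alpha$ as $m\to\infty$. Put $J=[p,pg^2]$. Then
\[
Jg^3<Jg^6<Jg^9<\cdots\qquad\text{and}\qquad\bigcup_{m\in\Z}J^\circ g^m=(0,\alpha).
\]
By (F1), $F_J$ is generated by two elements $y_0,y_1$.

Each $f\in S$ moves a point of $(0,\alpha]$: if $\alpha<1$ it moves $\alpha$, and if $\alpha=1$ this holds because $f$ is non-trivial. Replacing $f$ by $f^{-1}$ if necessary, we may assume that it moves such a point to the left. Apply Lemma~\ref{lem:disjoint} with each element of $S$ listed twice. We get pairwise disjoint segments $A_{f,i}$ and $A_{f,i}f$ in $(0,\alpha)$, for $f\in S$ and $i\in\{0,1\}$. Number all of them as $I_1<\dots<I_n$.

Consider a pair $(f,i)$, and let $r,s$ be the indices with $A_{f,i}=I_r$ and $A_{f,i}f=I_s$. Choose any Thompson-like map $\tau\colon I_r\to J$ and define
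\[
\sigma=\tau g^{3r}\ \text{ on } I_r,\qquad\qquad \sigma=f^{-1}\tau\, y_i\, g^{3s}\ \text{ on } I_s.
\]
Doing this for all pairs defines $\sigma$ exactly once on each $I_m$, as a Thompson-like map onto $Jg^{3m}$. By Lemma~\ref{lem:extend}, $\sigma$ extends to an element of $F$ which is the identity on $[\alpha,1]$.

Fix $f\in S$ and let $H=\la f^\sigma,g\ra$. We check the two conditions of Proposition~\ref{prop:criterion}.

(a) Let $i\in\{0,1\}$ and let $r,s,\tau$ be as above. For $t\in J$ we have
\[
t\ \overset{g^{3r}}{\longmapsto}\ tg^{3r}\ \overset{\sigma^{-1}}{\longmapsto}\ t\tau^{-1}\ \overset{f}{\longmapsto}\ t\tau^{-1}f\ \overset{\sigma}{\longmapsto}\ ty_ig^{3s}.
\]
So the element $g^{3r}f^\sigma g^{-3s}$ of $H$ agrees with $y_i$ on $J$. The two elements obtained for $i=0,1$ map $J$ onto itself, so every word in them agrees on $J$ with the same word in $y_0,y_1$.

(b) Suppose that $g$ fixes $t\in(0,1)$. Then $t\geq\alpha$, so $\sigma$ fixes $t$. Since $f$ moves $t$, so does $f^\sigma$. Thus $H$ fixes no point of $(0,1)$, and so every $H$-orbit in $(0,1)$ has infimum $0$. Every such orbit therefore meets $(0,\alpha)=\bigcup_mJ^\circ g^m$, and hence meets $J^\circ$.
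\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) and (2) both fail, Lemma~\ref{lem:obstruction} shows that there is no such $h$. Suppose that one of them holds. We may assume that $S\neq\emptyset$. Since $\Z^2$ is not cyclic, $\pi(g)\neq(0,0)$ and the elements of $S$ are non-trivial.

Conjugation by $t\mapsto1-t$ is an automorphism of $F$ which swaps the two coordinates of $\pi$. Neither the hypotheses nor the conclusion change if we apply it to $S$ and $g$, or if we invert $g$. So we may assume that $g'(0^+)>1$. By Lemma~\ref{lem:avoid}, after replacing $g$ by a conjugate we may also assume that $g$ avoids $S$.

Let $\sigma$ be given by Proposition~\ref{prop:construction} and put $h=\sigma g\sigma^{-1}$. For each $f\in S$, the group $\la f,h\ra$ is conjugate to $\la f^\sigma,g\ra$, so it contains $[F,F]=\ker\pi$. Its image under $\pi$ is $\la\pi(f),\pi(g)\ra=\Z^2$. Hence $\la f,h\ra=F$.
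\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHH} C. Bleak, C. Donoven, S. Harper and J. Hyde, \emph{Generating simple vigorous groups}, arXiv:2607.21754.

\bibitem{BHS} C. Bleak, S. Harper and R. Skipper, \emph{Thompson's group $T$ is $\frac32$-generated}, arXiv:2206.05316.

\bibitem{BW} J. L. Brenner and J. Wiegold, \emph{Two-generator groups, I}, Michigan Math. J. 22 (1975), 53--64.

\bibitem{BMRT} J. Brum, N. Matte Bon, C. Rivas and M. Triestino, \emph{Locally moving groups and laminar actions on the line}, arXiv:2104.14678.

\bibitem{BGH} T. C. Burness, R. M. Guralnick and S. Harper, \emph{The spread of a finite group}, Ann. of Math. (2) 193 (2021), 619--687.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) 42 (1996), 215--256.

\bibitem{DH} C. Donoven and S. Harper, \emph{Infinite $\frac32$-generated groups}, Bull. Lond. Math. Soc. 52 (2020), 657--673.

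\bibitem{G-core} G. Golan, \emph{The core recognizes the normal subgroups of Thompson's group $F$}, arXiv:2612.51163.

\bibitem{G-gen} G. Golan Polak, \emph{The generation problem in Thompson group $F$}, Mem. Amer. Math. Soc. 292 (2023), no. 1451. Numbering as in arXiv:1608.02572v2.

\bibitem{G-32} G. Golan Polak, \emph{Thompson's group $F$ is almost $\frac32$-generated}, arXiv:2210.03564.

\bibitem{G-spread} G. Golan Polak, \emph{The ``spread'' of Thompson's group $F$}, arXiv:2402.19444.

\bibitem{G-max} G. Golan Polak, \emph{On maximal subgroups of Thompson's group $F$}, Groups Geom. Dyn. 19 (2025), 797--860.

\bibitem{GK} R. M. Guralnick and W. M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra 234 (2000), 743--792.

\bibitem{LBMB} A. Le Boudec and N. Matte Bon, \emph{Subgroup dynamics and $C^*$-simplicity of groups of homeomorphisms}, arXiv:1605.01651.

\end{thebibliography}

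\end{document}
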